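# Variable-Length Stop-Feedback Codes for Classical-Quantum, Pure-State, and Entanglement-Assisted Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stop feedback removes the dispersion term from the rate achievable over a classical memoryless channel. The classical receiver watches a likelihood ratio after every channel use, which a quantum receiver cannot do without disturbing the outputs it still has to decode. This paper shows that the dispersion vanishes nonetheless. For every finite classical-quantum channel, and for every finite-dimensional quantum channel with entanglement assistance, the largest message set at average decoding time $N$ and error probability $\epsilon$ has log-size $\frac{NC}{1-\epsilon}+O(\log N)$. The backoff is at most $\frac32\log N+O(\log\log N)$ in every dimension. For classical-quantum channels it is at least $\frac12\log N-O(1)$, unless capacity is achieved by states that commute with the optimal output state. For pure-state channels with positive dispersion, the second-order term is exactly $-\frac12\log N$. The same term, with an $O(1)$ remainder, governs one-sided sequential tests between noncommuting states.

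## I. Introduction

A feedback link that says only "stop" or "continue" changes how fast a classical code approaches capacity. A code of fixed length $N$ falls short of $NC$ nats by a term of order $\sqrt N$ [1]. A variable-length stop-feedback (VLSF) code of average length $N$ falls short of $\frac{NC}{1-\epsilon}$ by at most $\log N+O(1)$ [2]. When the outputs are quantum states, each decision to continue is a measurement, and an unsuccessful decoding attempt can destroy information. We ask whether the $\sqrt N$ term can still be removed, and what the measurements cost.

### A. Literature Review on Variable-Length and Quantum Codes

Polyanskiy *et al.* [2] prove that VLSF codes over discrete memoryless channels have zero dispersion. With full feedback, Yavas and Tan [3] improve the second-order term to $-\frac{C}{C_1}\log N$, where $C_1$ is the largest divergence between two output distributions. Yavas [4] proves a matching converse for $C_1<\infty$.

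Yavas, Kostina, and Effros [5] study VLSF codes with few decoding times. They show that a few looks at the information density, placed using moderate-deviation margins, recover most of the benefit of continuous observation. They also connect VLSF codes to sequential hypothesis tests (SHTs) in both directions [5, Ths. 8 and 9]. These two ideas are the starting point of this paper.

For quantum channels, the refined asymptotics known to us concern fixed-length codes. Tomamichel and Tan [6] find the dispersion of classical-quantum (cq) channels, and Chubb *et al.* [7] treat moderate deviations. Datta *et al.* [8] give a second-order achievability bound with entanglement assistance. Wilde [9] studies the quantum erasure channel with feedback at finite blocklength. Quantum SHTs are studied by Martínez Vargas *et al.* [10] and by Li *et al.* [11], who find the optimal first-order exponents. For classical SHTs under an expected-length constraint, the second-order term is a constant [12]. We know of no earlier zero-dispersion result for general cq channels and no earlier second-order result for quantum SHTs under that constraint.

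### B. Contributions of This Work

1. We turn a quantum SHT into a VLSF code (Theorem 1). Using an SHT built from $O(\log\log N)$ increasingly precise looks, we prove zero dispersion for all cq channels (Theorem 2) and all entanglement-assisted channels (Theorem 5).
2. We prove that noncommutativity costs $\frac12\log N$ nats (Theorem 3).
3. We show that this cost is the exact second-order term for pure-state channels (Theorem 4) and for one-sided SHTs (Theorem 6).

**Table I.** Second-order terms. The first-order term is $\frac{NC}{1-\epsilon}$, with $C$ replaced by the relative entropy in the last row.

| Setting | Lower bound | Upper bound |
|---|---|---|
| Classical channel [2] | $-\log N+O(1)$ | $O(1)$ |
| Any cq channel (Th. 2) | $-\frac32\log N-O(\log\log N)$ | $O(1)$ |
| Essentially noncommutative cq channel (Ths. 2, 3) | $-\frac32\log N-O(\log\log N)$ | $-\frac12\log N+O(1)$ |
| Pure-state channel, positive dispersion (Th. 4) | $-\frac12\log N-O(\log\log N)$ | $-\frac12\log N+O(1)$ |
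| Entanglement-assisted channel (Th. 5) | $-\frac32\log N-O(\log\log N)$ | $O(1)$ |
| SHT, noncommuting states (Th. 6) | $-\frac12\log N+O(1)$ | $-\frac12\log N+O(1)$ |

Section II fixes notation. Sections III–VI treat cq channels, pure-state channels, entanglement assistance, and SHTs, and Section VII concludes. Full proofs are in the appendices.

## II. Preliminaries

### A. Notation

Logarithms are natural, $[M]=\{1,\dots,M\}$, and $Q(\cdot)$ is the Gaussian tail function. Hilbert spaces are finite-dimensional. An operator on some systems is extended to the others by the identity $\mathsf I$. We write $\|\cdot\|_q$ for the Schatten norm, $F(\rho,\omega)=\|\sqrt\rho\sqrt\omega\|_1$ for the fidelity, and $D(\rho\|\sigma)$ for the relative entropy. Implied constants depend only on the channel (or pair of states) and on $\epsilon$.

### B. Classical-Quantum Channel and Information Density

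A cq channel maps each letter $x$ of a finite alphabet $\mathcal X$ to a state $\rho_x$. Its capacity is $C=\max_P I(X;B)$. All maximizers $P$ give the same output state $\sigma^*$, and

$$D(\rho_x\|\sigma^*)\le C,\quad\text{with equality if }P(x)>0 \tag{1}$$

by [13]. We restrict the output space to the support of $\sigma^*$.

Let $\rho=\sum_a\lambda_a|a\rangle\langle a|$ with all $\lambda_a>0$, and let $\sigma=\sum_b s_b|b\rangle\langle b|>0$. Following Nussbaum and Szkoła [14], draw $(a_i,b_i)$ i.i.d. with probabilities $\lambda_a|\langle a|b\rangle|^2$. Put $\lambda(a^n)=\prod_i\lambda_{a_i}$ and $h(b^n)=-\sum_i\log s_{b_i}$. The *information density*

$$\imath_n=\log\lambda(a^n)+h(b^n)$$

is a classical random walk with bounded steps of mean $D(\rho\|\sigma)$.

Any walk with independent bounded steps of common mean $D>0$ satisfies

$$\sum_{n\ge0}\mathbb P[\imath_n<y]\le \frac yD+O(1),\qquad y\ge0. \tag{2}$$

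Wald's identity bounds the first passage time, and Hoeffding's inequality bounds the expected number of later times below $y$.

## III. VLSF Codes for the Classical-Quantum Channel

### A. Code Definition

**Definition 1.** An $(N,M,\epsilon)$-VLSF code consists of

1. common randomness $U$;
2. a codeword $x_1,x_2,\dots$ for each value of $U$ and each message in $[M]$;
3. a receiver with quantum memory that, at each time $n\ge0$, applies an instrument to what it holds and either continues or stops with an estimate $\hat W$.

For a uniform message $W$, the stopping time $\tau$ must satisfy $\mathbb E[\tau]\le N$, and $\mathbb P[\hat W\ne W]\le\epsilon$. The largest feasible $M$ is $M^*(N,\epsilon)$.

Given $U$, such a receiver is a *sequential measurement*. An outcome $j$ at time $n$ has an effect $\Lambda_{n,j}\ge0$ on the first $n$ outputs, and the effects sum to at most $\mathsf I$.

### B. Related Work

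For fixed length and $\epsilon<\frac12$, the optimal log-size is $NC-\sqrt{NV}Q^{-1}(\epsilon)+o(\sqrt N)$, where $V$ is the dispersion [6]. Combining [7] with the stop-at-time-zero procedure of [2], [5] gives

$$\log M^*(N,\epsilon)\ge\frac{NC}{1-\epsilon}-O(\sqrt{N\log N}).$$

### C. Our Achievability Bounds

Let $\rho_{RB}$ be either $\sum_xP(x)|x\rangle\langle x|\otimes\rho_x$ or the state obtained by sending half of a pure state through a quantum channel. Codes in the second case use entanglement, as in Section V. For an operator $Y$ on $(RB)^n$, define the positive map

$$\mathcal E(Y)=\operatorname{Tr}_{R^n}[\rho_R^{\otimes n}Y].$$

**Theorem 1.** *Fix times $n_1<\dots<n_L$ and operators $0\le T_1\le\dots\le T_L\le\mathsf I$, where $T_\ell$ acts on $(RB)^{n_\ell}$ and $\mathcal E(T_L)\le\beta\mathsf I$. Put*

$$\alpha_\ell=\operatorname{Tr}[\rho_{RB}^{\otimes n_\ell}(\mathsf I-T_\ell)],\qquad k=\lceil\log_2(L+1)\rceil+1,\qquad\eta=(M-1)k^2\beta .$$

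*There is a VLSF code with $M$ messages and these decoding times such that*

$$\mathbb P[\hat W\neq W]\le(\sqrt{\alpha_L}+\sqrt\eta)^2+4\eta,$$

$$\mathbb E[\tau]\le n_1+\sum_{\ell=1}^{L-1}(n_{\ell+1}-n_\ell)(\sqrt{\alpha_\ell}+\sqrt\eta)^2 .$$

*Proof sketch.* As in [5, Th. 8], the receiver runs one SHT per message. We use position-based coding [15] and adapt the argument behind Gao's union bound [16] to a true test that may disturb the state substantially. See Appendix A.

**Theorem 2.** *For every cq channel with $C>0$ and every $\epsilon\in(0,1)$,*

$$\frac{NC}{1-\epsilon}-\frac32\log N-O(\log\log N)\le\log M^*(N,\epsilon)\le\frac{NC+\log2}{1-\epsilon}. \tag{3}$$

*The lower bound is achieved with $O(\sqrt N\log N)$ decoding times.*

*Proof sketch.* We locate the time at which $\imath_n$ crosses a threshold by a short ladder of looks. Each look is placed a moderate-deviation margin before the predicted crossing, and is only as precise as is needed to place the next one. The numbers of possible readings then telescope to about $\sqrt N$, which costs $\frac12\log N$. Reducing the error probability to $O(1/N)$ costs a further $\log N$. The looks serve only to define the operators $T_\ell$; the receiver does not perform them. See Appendix B.

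Unlike the decoding times in [5], these looks are adaptive, and their gaps shrink by square roots as in classical multistage tests [17]. The randomly shifted bins are related to the smeared length measurement of Hayashi and Matsumoto [18].

### D. Our Converse Bound

**Definition 2.** A cq channel is *essentially noncommutative* if no capacity-achieving input distribution is supported on $\mathcal X_0=\{x:\rho_x\sigma^*=\sigma^*\rho_x\}$.

**Theorem 3.** *For every essentially noncommutative cq channel and every $\epsilon\in(0,1)$,*

$$\log M^*(N,\epsilon)\le\frac{NC}{1-\epsilon}-\frac12\log N+O(1).$$

*Proof sketch.* As in [5, Th. 9], each message defines an SHT against $\sigma^*$. We strengthen data processing for this SHT using the interpolation method of Junge *et al.* [19]. Rotating a codeword by powers $(\sigma^*)^{\mathrm it}$ produces order $\sqrt N$ nearly distinguishable states, and a single recovered state cannot be close to many of them. See Appendix C.

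## IV. VLSF Codes for Pure-State Channels

Let $\rho_x=|\psi_x\rangle\langle\psi_x|$. Then $C$ is the entropy of $\sigma^*$, and the dispersion is $V=\operatorname{Tr}[\sigma^*(\log\sigma^*)^2]-C^2$. Thus $V>0$ exactly when $\sigma^*$ is not a multiple of a projector. Binary phase-shift keying with coherent states is an example.

**Theorem 4.** *For every pure-state channel with $V>0$ and every $\epsilon\in(0,1)$,*

$$\log M^*(N,\epsilon)=\frac{NC}{1-\epsilon}-\frac12\log N+O(\log\log N).$$

*Proof sketch.* Theorem 3 gives the converse. For achievability, the receiver repeatedly attempts nearly unambiguous discrimination, which avoids the $\log N$ error-detection cost in Theorem 2. The Gram-matrix criterion for a single attempt is due to Duan and Guo [20], and Takeoka *et al.* [21] use unambiguous discrimination to achieve capacity at fixed length. See Appendix D.

## V. VLSF Codes with Entanglement Assistance

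Now let the channel be any quantum channel. Extend Definition 1 by letting the terminals share an arbitrary state that is independent of the message. The transmitter forms each input by a message-dependent operation on its share. Let $C_E=\max I(R;B)$ be the entanglement-assisted capacity [22].

**Theorem 5.** *If $C_E>0$, then (3) holds for entanglement-assisted VLSF codes, with $C$ replaced by $C_E$.*

*Proof.* See Appendix B.

## VI. Sequential Tests Between Quantum States

Let $\beta^*(N,\epsilon)$ be the infimum of the probability of ever accepting under $\sigma^{\otimes\infty}$. The infimum is over sequential measurements that, under $\rho^{\otimes\infty}$, accept with probability at least $1-\epsilon$ and have $\mathbb E[\tau]\le N$. The duration under $\sigma$ is unconstrained.

**Theorem 6.** *If $\sigma>0$, $\rho\sigma\ne\sigma\rho$, and $\epsilon\in[0,1)$, then*

$$-\log\beta^*(N,\epsilon)=\frac{ND(\rho\|\sigma)}{1-\epsilon}-\frac12\log N+O(1).$$

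*Proof.* See Appendix E, where the achievability part extends K. Li's fixed-length test [23].

For distinct commuting states, Wald's test has no logarithmic term. The coefficient therefore jumps from $0$ to $\frac12$ as soon as the states fail to commute.

## VII. Conclusions

Stop feedback eliminates the dispersion of cq channels and of entanglement-assisted channels. Deciding when to stop costs at least $\frac12\log N$ nats on essentially noncommutative channels, and this is the whole second-order term for pure-state channels. For essentially noncommutative mixed-state channels, our bounds place the coefficient of $\log N$ in $[-\frac32,-\frac12]$ but do not determine it. We also leave open whether full classical feedback can avoid the $\frac12\log N$ cost.

## Appendix A: Proof of Theorem 1

*1) Projective form of the test.* Put $T_0=0$. Since $\mathsf I-T_\ell\le\mathsf I-T_{\ell-1}$, there is a contraction $K_\ell$ on $(RB)^{n_\ell}$ with

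$$K_\ell(\mathsf I-T_{\ell-1})^{1/2}=(\mathsf I-T_\ell)^{1/2}.$$

Add $L$ flag qubits in state $|0\rangle$. Let $V_\ell$ be a unitary that acts trivially unless flags $1,\dots,\ell-1$ are all zero. In that case it acts on $(RB)^{n_\ell}$ and flag $\ell$ by

$$\xi\otimes|0\rangle\mapsto K_\ell\xi\otimes|0\rangle+(\mathsf I-K_\ell^\dagger K_\ell)^{1/2}\xi\otimes|1\rangle .$$

Let $F_\ell$ project onto the event that flag $\ell$ is the first nonzero flag, and put

$$\Pi_\ell=(V_\ell\cdots V_1)^\dagger F_\ell(V_\ell\cdots V_1).$$

Because $F_\ell$ commutes with $V_j$ for $j>\ell$, the $\Pi_\ell$ are mutually orthogonal projectors. They satisfy $\langle0|\sum_{j\le\ell}\Pi_j|0\rangle=T_\ell$.

*2) The code.* For each message $m$, the receiver holds a register $R_m^{n_L}$ and its own set of flags. The transmitter holds the matching inputs, which are a random codeword or halves of entangled states, and it sends those belonging to the true message. At time $n_\ell$, the receiver measures $\Pi_\ell(1),\dots,\Pi_\ell(M)$ in order and stops at the first positive outcome. If there is none by time $n_L$, it declares an error.

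*3) The ideal evolution.* Fix the true message $m$. Let $\psi$ purify the joint state that would result from $n_L$ channel uses. Put $\delta_j=\Pi_j(m)\psi$ for $j\le L$ and $\delta_{L+1}=\psi-\sum_{j\le L}\delta_j$. These vectors are orthogonal. If only the true tests were performed, the unnormalized state on the branch that has not stopped would always be a tail sum $u=\sum_{j\ge j_0}\delta_j$.

For a dyadic interval $\mathcal I$ of indices, put $\delta_{\mathcal I}=\sum_{j\in\mathcal I}\delta_j$. In this vector the register and flags of any $m'\ne m$ are untouched, so

$$\sum_\ell\|\Pi_\ell(m')\delta_{\mathcal I}\|^2\le\beta\|\delta_{\mathcal I}\|^2.$$

Each tail is a union of at most $k$ dyadic intervals, and $\sum_{\mathcal I}\|\delta_{\mathcal I}\|^2\le k$. The Rademacher–Menshov argument, which here is Cauchy–Schwarz over these intervals, gives

$$\sum_{m'\ne m}\sum_\ell\|\Pi_\ell(m')u\|^2\le(M-1)k^2\beta=\eta, \tag{4}$$

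where $u$ is the ideal vector at the corresponding step.

*4) The actual evolution.* Write the actual unstopped vector as $u+e$. A true test $\Pi$ replaces $e$ by $(\mathsf I-\Pi)e$. A false test replaces it by $(\mathsf I-\Pi)e-\Pi u$, whose squared norm is

$$\|e\|^2-\|\Pi e\|^2+\|\Pi u\|^2.$$

Summing and using (4) gives $\|e\|^2\le\eta$ at all times and $\sum_{\rm false}\|\Pi e\|^2\le\eta$. A false message is therefore output with probability

$$\sum_{\rm false}\|\Pi(u+e)\|^2\le4\eta.$$

No test has succeeded by time $n_\ell$ with probability at most $(\sqrt{\alpha_\ell}+\sqrt\eta)^2$. Both bounds follow. ∎

## Appendix B: Proofs of Theorems 2 and 5

Let $\rho=\rho_{RB}$ achieve the relevant capacity $C$. Restrict $R$ and $B$ to the supports of the marginals. Put $\sigma=\rho_R\otimes\rho_B$, and take a product eigenbasis $\{|b\rangle\}$ of $\sigma$. Then $\imath_n$ has drift $C$. Let $\gamma$ be large and $\kappa=\log\gamma$.

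### B.I. Supporting Lemma

**Lemma 1.** *If $S\ge\sum_i\mu_i|\phi_i\rangle\langle\phi_i|$ with all $\mu_i>0$, then*

$$\langle\psi|(\mathsf I+S)^{-1}|\psi\rangle\le\Big\|\psi-\sum_i\phi_i\Big\|^2+\sum_i\mu_i^{-1}.$$

*Proof.* Put $r=(\mathsf I+S)^{-1}\psi$ and $y=\langle r|\psi\rangle$. Then $y\ge\|r\|^2+\sum_i\mu_i|\langle r|\phi_i\rangle|^2$. Apply Cauchy–Schwarz to $y=\langle r|\psi-\sum_i\phi_i\rangle+\sum_i\langle r|\phi_i\rangle$. ∎

### B.II. The Ladder of Looks

A *look* at time $t$ with width $w$ and offset $\theta$ has as its *reading* the largest $c\in w(\mathbb Z+\theta)$ with $c\le h(b^t)$. Its estimate of the information density is

$$\hat\imath=\log\lambda(a^t)+c\in(\imath_t-w,\imath_t].$$

Put $G_0=\gamma$ and $G_{j+1}=\kappa\sqrt{G_j}$, and let $J$ be the first index with $G_J\le4\kappa^2$. The sequence decreases and stays above $\kappa^2$. Also $J\le1+\log_2\kappa$, and $G_{j+1}<G_j/2$ for $j<J$.

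Look $j\in[J]$ takes place at time $t_j$, with width $G_{j+1}/4$ and an independent offset uniform on $[0,1)$. Let $g_j=\gamma-\hat\imath$ be its estimated gap, with $t_0=0$ and $g_0=\gamma$. The ladder is *on course* at $j$ if $g_i\in[G_i,3G_i]$ for all $i\le j$. In that case set

$$t_{j+1}=t_j+\lfloor(g_j-2G_{j+1})/C\rfloor,$$

and otherwise set $t_{j+1}=t_j$.

There are also $A=\lceil\kappa^3\rceil$ *final looks*, at times $t_J+1,\dots,t_J+A$, with width $1$ and a further independent uniform offset. Put $n_-=t_1$ and $n_+=\lceil(\gamma+5G_1)/C\rceil$. All looks occur before $n_+$.

Let $\mathcal T$ be the event that

$$|\imath_t-\imath_s-(t-s)C|\le\tfrac\kappa4\sqrt{(t-s)C/3}\qquad\text{for all }0\le s<t\le n_+ .$$

Hoeffding's inequality gives $\mathbb P[\mathcal T^c]=e^{-\Omega(\kappa^2)}$.

Suppose that $\mathcal T$ holds and the ladder is on course at $j<J$. The estimation error at $t_j$ and the fluctuation over $[t_j,t_{j+1}]$ are each at most $G_{j+1}/4$. Hence $\gamma-\imath_n\ge\frac32G_{j+1}$ throughout that interval, and $g_{j+1}\in[\frac32G_{j+1},\frac52G_{j+1}+C]$. By induction, on $\mathcal T$,

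$$\text{the ladder is on course at }J,\qquad\imath_n<\gamma\ \text{ for } n\le t_J,\qquad\imath_{t_J+A}\ge\gamma+\kappa^2+1. \tag{5}$$

The last claim uses $\gamma-\imath_{t_J}\le12\kappa^2$.

A *node* of depth $j$ consists of $a^{t_j}$ and the first $j$ readings. A *leaf* of index $i\in[A]$ consists of $a^{t_J+i}$, the first $J$ readings, and the reading of final look $i$ alone. Let $v$ be a node or leaf with time $t_v$ and label $a^{t_v}$. Let $P_v$ project onto the vectors $|b^{t_v}\rangle$ that produce its readings, and put $\phi_v=P_v|a^{t_v}\rangle$.

Fix the offsets and the whole label sequence. At depth $j$, at most $8G_j/G_{j+1}+1\le9G_j/G_{j+1}$ readings keep the ladder on course. The product of these counts telescopes, so the number of on-course nodes of depth $J$ is at most

$$Z=9^J\sqrt\gamma=\sqrt\gamma\,\kappa^{O(1)}. \tag{6}$$

### B.III. The Tests and Their False-Acceptance Bound

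Define

$$S_n=4ZA\sum_{\text{leaves }v:\ t_v\le n}e^{\hat\imath_v-\gamma}|\phi_v\rangle\langle\phi_v|,\qquad T_n=\mathbb E\big[\mathsf I-(\mathsf I+S_n)^{-1}\big],$$

where the expectation is over the offsets. By operator monotonicity of the inverse, the $T_n$ increase. They act on the first $n$ copies and satisfy $T_n\le\mathbb E[S_n]$.

**Lemma 2.** $\mathcal E(T_{n_+})\le\beta\mathsf I$ *with* $\beta=4ZA^2e^{-\gamma}$.

*Proof.* Regard all operators as acting on $n_+$ copies. For a node $v$ with time $t$, put

$$Y_v=\lambda(a^t)\,(\sigma^{\otimes t})^{-1/2}|\phi_v\rangle\langle\phi_v|(\sigma^{\otimes t})^{-1/2}.$$

We show by induction that $\mathbb E\sum_{\text{depth }j}\mathcal E(Y_v)=\mathsf I$. This is clear at depth $0$. Passing from a node to its children involves two operations.

First, summing over the new labels tensors $Y_v$ with copies of $\sigma^{-1/2}\rho\sigma^{-1/2}$. Since $\mathcal E(\sigma^{-1/2}\rho\sigma^{-1/2})=\mathsf I$, this leaves $\mathcal E(Y_v)$ unchanged.

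Second, summing over the new reading and averaging over its offset multiplies the $(b,b')$ matrix entry by $f(h(b)-h(b'))$, where $f(u)=(1-|u|/w)^+$. The operator is the identity on all copies after the look, so $h$ may be evaluated on all $n_+$ copies. The map $\mathcal E$ sees only entries with equal $R$-indices. After $\mathcal E$ is applied, the multiplier is thus a function of the two $B$-indices alone, and it is the same for every node. It equals $f(0)=1$ on the diagonal and so maps $\mathsf I$ to $\mathsf I$. This completes the induction.

For final look $i$, the operator $e^{\hat\imath_v}|\phi_v\rangle\langle\phi_v|$ carries the weight $e^{c}$ in place of the two factors $e^{h/2}$. The same argument applies with the multiplier

$$\mathbb E_\theta\big[\mathbf 1\{h,h'\text{ have the same reading }c\}\,e^{c-(h+h')/2}\big].$$

This depends only on $h-h'$ and is at most $1$ when $h=h'$. Each of the $A$ final looks therefore contributes at most $4ZAe^{-\gamma}\mathsf I$. ∎

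### B.IV. The Miss Probabilities

Fix $n\le n_+$, the offsets, and $a^n$. For each on-course node of depth $J$ that is compatible with $a^n$ and has $t_J<n$, select compatible leaves below it as follows:

- if $n-t_J\le A$, select those of index $n-t_J$ with $\hat\imath\ge\gamma$;
- otherwise, select those of index $A$ with $\hat\imath\ge\gamma+\kappa^2$.

The selected projectors $P_v$ are mutually orthogonal. Apply Lemma 1 with $\psi=|a^n\rangle$, the vectors $P_v|a^n\rangle$, and the weights $\mu_v=4ZAe^{\hat\imath_v-\gamma}$.

The first term in Lemma 1 is the conditional probability that $b^n$ belongs to no selected leaf. By (5), on $\mathcal T$ this can happen only if $\imath_n<\gamma+1$, and it cannot happen at $n=n_+$.

Final readings are spaced by $1$. A node thus contributes at most $1/(2ZA)$ to $\sum_v\mu_v^{-1}$ in the first case, and at most $e^{-\kappa^2}/(2ZA)$ in the second. Each node is in the first case for at most $A$ values of $n$. By (6), the total over all $n\le n_+$ is at most $1$.

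Averaging shows that $\alpha_n=\operatorname{Tr}[\rho^{\otimes n}(\mathsf I-T_n)]$ satisfies

$$\alpha_n\le\mathbb P[\imath_n<\gamma+1]+\mathbb P[\mathcal T^c]+d_n,\qquad\sum_nd_n\le1,\qquad\alpha_{n_+}=e^{-\Omega(\kappa^2)}. \tag{7}$$

### B.V. Choosing the Parameters

Apply Theorem 1 with all $L=\Theta(\sqrt\gamma\,\kappa)$ integer times in $[n_-,n_+]$ and with $M=\lfloor(\beta k^2L^2)^{-1}\rfloor$. Then $\eta\le L^{-2}$, the error probability is $\epsilon'=O(1/\gamma)$, and

$$\log M=\gamma-\tfrac32\log\gamma-O(\log\log\gamma).$$

We have $(\sqrt{\alpha_n}+\sqrt\eta)^2\le\alpha_n+3/L$. By (5), $\mathbb P[\imath_n<\gamma+1]\ge1-\mathbb P[\mathcal T^c]$ for $n<n_-$. Hence (2) and (7) give $\mathbb E[\tau]\le\gamma/C+O(1)$.

Finally, stop at time zero with probability $(\epsilon-\epsilon')/(1-\epsilon')$, and use this code otherwise. The error probability is at most $\epsilon$, and the average decoding time is at most $(1-\epsilon)\gamma/C+O(1)$. Taking $\gamma=\frac{NC}{1-\epsilon}-O(1)$ proves the lower bound in (3).

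### B.VI. The Upper Bound

We use the standard chain-rule argument (cf. [2], [24]). Let $Z_n$ be everything the receiver holds at time $n$, including whether it has stopped. Let $B_{n+1}$ be a fixed dummy state after stopping. Then $I(W;Z_0)=0$, and

$$\begin{aligned}I(W;Z_{n+1})-I(W;Z_n)&\le I(W;B_{n+1}|Z_n)\\&\le\mathbb P[\tau>n]\,I(WZ_n;B_{n+1}\mid\tau>n)\le\mathbb P[\tau>n]\,C.\end{aligned}$$

Sum over $n$ and apply Fano's inequality as $n\to\infty$. This gives $(1-\epsilon)\log M\le NC+\log2$. ∎

## Appendix C: Proof of Theorem 3

### C.I. A Converse for Sequential Tests

**Lemma 3.** *Fix a finite set of pairs of states $(\rho,\sigma)$ with $\sigma>0$. There is a constant $c$ with the following property. Let $(\rho_i,\sigma_i)_{i\ge1}$ belong to this set, and suppose that $r$ of the first $n_0$ pairs do not commute. Consider a sequential measurement whose accepting outcomes all have $\tau\ge n_0$. Let $p$ and $q$ be its acceptance probabilities under $\bigotimes_i\rho_i$ and $\bigotimes_i\sigma_i$. Then for every $w>0$,*

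$$p\log w\le\mathbb E_\rho\Big[\sum_{i\le\tau}D(\rho_i\|\sigma_i)\Big]+2\log\Big(1+\sqrt{cwq/\sqrt{r+1}}\Big).$$

*Proof.* By truncating and taking a limit, we may assume that $\tau$ is bounded and the effects $\Lambda_{n,j}$ sum to $\mathsf I$. Write $\rho_{[n]}$ and $\sigma_{[n]}$ for the first $n$ tensor factors. Put $w_{n,j}=w$ for accepting outcomes and $w_{n,j}=1$ otherwise. With powers taken on supports, define

$$g(z)=\sum_{n,j}w_{n,j}^{z/2}\operatorname{Tr}\big[\Lambda_{n,j}\,\sigma_{[n]}^{z/2}\rho_{[n]}^{1-z/2}\big].$$

This function is entire, is bounded on the strip $0\le\operatorname{Re}z\le1$, and has $g(0)=1$.

*1) The derivative at zero.* The operator $\sum_{n\ge i}\sum_j\Lambda_{n,j}$ acts only on the first $i-1$ systems. Expanding the logarithms one factor at a time therefore gives

$$2g'(0)=p\log w-\sum_i\mathbb P_\rho[\tau\ge i]\,D(\rho_i\|\sigma_i). \tag{8}$$

*2) Interpolation.* Put $\rho^{(t)}_{[n]}=\sigma_{[n]}^{\mathrm it/2}\rho_{[n]}\sigma_{[n]}^{-\mathrm it/2}$. By Cauchy–Schwarz,

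$$|g(\mathrm it)|^2\le\sum_{n,j}\operatorname{Tr}[\Lambda_{n,j}\rho_{[n]}]\cdot\sum_{n,j}\operatorname{Tr}[\Lambda_{n,j}\rho^{(t)}_{[n]}]=1.$$

For such a function, Hirschman's theorem [25] (see also [19]) states that, for $\theta\in(0,1)$,

$$\log|g(\theta)|\le\theta\int\beta_\theta(t)\log|g(1+\mathrm it)|\,dt,$$

where $\beta_\theta(t)=\frac{\sin\pi\theta}{2\theta(\cosh\pi t+\cos\pi\theta)}$ is a probability density. Apply Jensen's inequality and let $\theta\to0$. With $\beta_0(t)=\frac{\pi}{2(\cosh\pi t+1)}$, we obtain

$$g'(0)\le\log\int\beta_0(t)|g(1+\mathrm it)|\,dt. \tag{9}$$

*3) The line $\operatorname{Re}z=1$.* By Cauchy–Schwarz, the non-accepting outcomes contribute at most $1$ to $|g(1+\mathrm it)|$. Let $A_n$ be the total accepting effect at time $n\ge n_0$, and put

$$\omega=\sum_n\operatorname{Tr}_{>n_0}\big[\sigma_{[n]}^{1/2}A_n\sigma_{[n]}^{1/2}\big],\qquad\operatorname{Tr}\omega=q.$$

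Take any $X>0$ on the first $n_0$ systems, and insert $X^{1/2}X^{-1/2}$ between the powers of $\sigma_{[n]}$ and $\rho_{[n]}$. Cauchy–Schwarz and $\sum_nA_n\le\mathsf I$ give

$$\Big|\sum_n\operatorname{Tr}\big[A_n\sigma_{[n]}^{\frac{1+\mathrm it}2}\rho_{[n]}^{\frac{1-\mathrm it}2}\big]\Big|^2\le\operatorname{Tr}\big[\sigma_{[n_0]}^{-\mathrm it/2}\omega\,\sigma_{[n_0]}^{\mathrm it/2}X\big]\operatorname{Tr}\big[\rho_{[n_0]}X^{-1}\big].$$

By Alberti's theorem [26], the infimum of the right side over $X$ is the squared fidelity of the two operators paired with $X$ and $X^{-1}$. Hence

$$|g(1+\mathrm it)|\le1+\sqrt w\,F(\rho^{(t)}_{[n_0]},\omega). \tag{10}$$

*4) Averaging the fidelity.* It remains to prove

$$\int\beta_0(t)F(\rho^{(t)}_{[n_0]},\omega)^2\,dt\le\frac{cq}{\sqrt{r+1}}. \tag{11}$$

For $r=0$ this follows from $F^2\le q$, so let $r\ge1$. For a noncommuting pair, $\|\rho-\sigma^{\mathrm it/2}\rho\sigma^{-\mathrm it/2}\|_1$ is of order $|t|$ near zero. The Fuchs–van de Graaf inequality [26] and multiplicativity of fidelity give constants $c_1,\delta>0$ with

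$$F(\rho^{(t)}_{[n_0]},\rho^{(s)}_{[n_0]})\le e^{-c_1r(t-s)^2}\qquad\text{for }|t-s|\le\delta .$$

Fix a purification $\xi$ of $\omega$. By Uhlmann's theorem [26], there are purifications $\varphi_t$ of $\rho^{(t)}_{[n_0]}$ with $|\langle\varphi_t|\xi\rangle|=F(\rho^{(t)}_{[n_0]},\omega)$. Their mutual overlaps obey the same Gaussian bound.

Take a grid of spacing $\Delta$ in an interval of length $\delta$. Bounding the norm of the Gram matrix of the $\varphi_t$ by its row sums gives

$$\sum_{t\in\text{grid}}|\langle\varphi_t|\xi\rangle|^2\le q\Big(1+\Delta^{-1}\sqrt{\pi/(c_1r)}\Big).$$

Multiply by $\Delta$ and let $\Delta\to0$. The integral of $F^2$ over the interval is at most $q\sqrt{\pi/(c_1r)}$. Summing over consecutive intervals and using the exponential decay of $\beta_0$ proves (11).

The lemma follows from (8)–(11) and Cauchy–Schwarz. ∎

### C.II. Application to Codes

We may assume $\log M\ge NC$, since otherwise the bound holds for large $N$. Let $d$ be the output dimension and $n_0=\lfloor\log M/(2\log d)\rfloor=\Omega(N)$. The probability of decoding correctly before time $n_0$ is at most $d^{n_0}/M\le M^{-1/2}$.

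The letters in $\mathcal X_0$ have capacity $C_0<C$. By (1), some state $\sigma_0$ satisfies $D(\rho_x\|\sigma_0)\le C_0$ on $\mathcal X_0$. Put $\sigma'=(\sigma_0+\sigma^*)/2$. Then $D(\rho_x\|\sigma')$ is at most $(C_0+C)/2$ on $\mathcal X_0$, and at most $C+\log2$ everywhere.

Consequently, there are $\delta_1,\delta_2>0$ such that any codeword with fewer than $\delta_1n_0$ of its first $n_0$ letters outside $\mathcal X_0$ satisfies

$$\sum_{i\le n_0}\big(D(\rho_{x_i}\|\sigma')-C\big)\le-\delta_2n_0. \tag{12}$$

Call these codewords *exceptional*. If $\mathcal X_0$ is empty, there are none.

Fix the common randomness. For message $m$, let acceptance mean outputting $m$ at a time $\tau\ge n_0$. Let $p_m$ be its probability when $m$ is sent, and let $q_m$ be its probability under the alternative specified below. We apply Lemma 3 in two cases.

*Non-exceptional codewords.* Take $\sigma_i=\sigma^*$ and $w=M\sqrt N$. These messages share one alternative, so their $q_m$ sum to at most $1$. Since $r=\Omega(N)$, (1) gives

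$$p_m\log(M\sqrt N)\le C\,\mathbb E_m[\tau]+2\log(1+\sqrt{y_m}), \tag{13}$$

with $y_m=O(Mq_m)$.

*Exceptional codewords.* Let $s\in\{0,\dots,n_0\}$ maximize the partial sums of the series in (12). Take $\sigma_i=\sigma'$ for $s<i\le n_0$, and $\sigma_i=\sigma^*$ otherwise. Every partial sum starting just after $s$ is nonpositive, and the sum up to $n_0$ is at most $-\delta_2n_0$. Hence

$$\mathbb E_m\sum_{i\le\tau}D(\rho_{x_i}\|\sigma_i)\le C\,\mathbb E_m[\tau]-\delta_2n_0p_m .$$

There are at most $n_0+1$ such alternatives, so these $q_m$ sum to at most $n_0+1$. Take $w=M/(n_0+1)$. For large $N$ we have $\delta_2n_0\ge\log((n_0+1)\sqrt N)$, so (13) holds again, now with $y_m=O(Mq_m/(n_0+1))$.

In both cases $\frac1M\sum_my_m=O(1)$. Average (13) over the message and the common randomness, and use Jensen's inequality, to get

$$(1-\epsilon-M^{-1/2})\log(M\sqrt N)\le NC+O(1).$$

Since $M^{-1/2}\log(M\sqrt N)=o(1)$, the theorem follows. ∎

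## Appendix D: Proof of Theorem 4

By (1), a capacity-achieving letter that commutes with $\sigma^*$ is an eigenvector with eigenvalue $e^{-C}$. If such letters achieved capacity, then $V=0$. The channel is thus essentially noncommutative, and Theorem 3 gives the converse.

For achievability, fix a capacity-achieving $P$, keep only its support, and merge letters with equal states. The remaining states are not all orthogonal, again because $V>0$. Hence $H(P)>C$, and

$$\vartheta=\max_{x\ne x'}|\langle\psi_x|\psi_{x'}\rangle|\in(0,1).$$

### D.I. Codewords and Decoding Times

Let $\gamma$ be large, and put

$$n_+=\Big\lceil\frac{\gamma+\sqrt\gamma\log\gamma}{C}\Big\rceil,\qquad M=\Big\lfloor\frac{e^\gamma}{\sqrt\gamma\,\log^4\gamma}\Big\rfloor .$$

Draw the codewords independently from $P^{n_+}$, conditioned on every letter count in every prefix being within $\gamma^{2/3}$ of its mean. This event has probability at least $\frac12$.

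Given a codeword $x$, measuring the outputs in an eigenbasis of $\sigma^*$ defines the walk $\imath_n=h(b^n)$. Its steps are independent, bounded, and positive, with mean $C$. Its variance at time $n$ is $nV+O(\gamma^{2/3})$.

Let $z_n=(\gamma-nC)/\sqrt{nV}$. Let $n_-$ be the first $n$ with $Q(z_n)\ge K_1\gamma^{-1/2}$, where $K_1$ is a large constant. Uniformly over codewords,

$$\mathbb P[\imath_{n_-}\ge\gamma\,|\,x]\ge\gamma^{-1/2},\qquad\sum_{n<n_-}\mathbb P[\imath_n\ge\gamma\,|\,x]=O(1). \tag{14}$$

The first claim follows from the Berry–Esseen theorem. For the second, Bernstein's inequality bounds each term by $O(e^{-z_n^2/2})$ when $\gamma-nC\le\sqrt\gamma\log\gamma$, and by $e^{-\Omega(\log^2\gamma)}$ otherwise. In the first range the $z_n$ have spacing $\Theta(\gamma^{-1/2})$, so the sum is $O(\sqrt\gamma\,Q(z_{n_--1}))+o(1)=O(1)$.

For $n_-\le n<n_+$, put $\gamma_n=\gamma$ and $\eta_n=1/(\sqrt\gamma\log\gamma)$. At the last time, put $\gamma_{n_+}=\gamma+\log\gamma$ and $\eta_{n_+}=1/(\gamma\log\gamma)$. For message $m$, define

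$$u_n(m)=\mathbb P[\imath_n\ge\gamma_n\,|\,x(m)]-\eta_n .$$

By (14), positivity of the steps, and Hoeffding's inequality at $n_+$, the $u_n(m)$ are nonnegative and nondecreasing in $n$. Moreover, $u_{n_+}(m)=1-O(1/\gamma)$.

### D.II. A Gram-Matrix Bound

**Lemma 4.** *Let $G_n$ be the Gram matrix of the $M$ codeword states at time $n\in[n_-,n_+]$. There is a matrix $E_n\ge0$, depending on the codebook, such that*

$$G_n+E_n\ge\operatorname{diag}(u_n),\qquad\mathbb E\operatorname{Tr}E_n\le M\gamma^{-20}.$$

*Proof.* Let $\Pi$ project onto $\{h(b^n)\ge\gamma_n\}$. Let $\phi_m$ be $\Pi$ applied to the $m$th codeword state, and let $\Phi$ have columns $\phi_m$. Let $H$ be the off-diagonal part of $\Phi^\dagger\Phi$. Then

$$G_n\ge\Phi^\dagger\Phi=\operatorname{diag}(u_n)+\eta_n\mathsf I+H.$$

Take $E_n$ to be the negative part of $\eta_n\mathsf I+H$, and put $q=2\lceil5\log\gamma\rceil$. Since $\operatorname{Tr}E_n\le\operatorname{Tr}(H/\eta_n)^{2q}$, it suffices to show

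$$\big(\mathbb E\|H\|_{2q}^{2q}/M\big)^{1/q}\le e^{-2}\eta_n^2. \tag{15}$$

*1) Covariance.* The matrix $\Sigma=\mathbb E|\phi_1\rangle\langle\phi_1|$ is at most $2\Pi(\sigma^*)^{\otimes n}$, so $\|\Sigma\|_\infty\le2e^{-\gamma_n}$. By Berry–Esseen, $\imath_n$ lies in any unit interval with probability $O(\gamma^{-1/2})$. Hence, for a constant $K$ and every codeword,

$$\langle\phi_m|\Sigma|\phi_m\rangle\le\nu:=Ke^{-\gamma_n}\gamma^{-1/2}.$$

It follows that $\operatorname{Tr}\Sigma^2\le\nu$. Also $M\|\Sigma\|_\infty^2\le\nu$ for large $\gamma$, and so $\|M\Sigma^2\|_q\le M^{1/q}\nu$.

*2) Overlaps.* Choose $\varrho>0$ small, and then $\delta>0$ small with $\vartheta^\varrho<e^{-3\delta}$. Fix a vector $v$ with $\|v\|\le1$. Consider the sequences whose product states have overlap greater than $e^{-\delta n}$ with $v$. Let $m_0$ be the size of a maximal subfamily with pairwise Hamming distances greater than $\varrho n$.

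The row-sum bound on its Gram matrix gives $m_0e^{-2\delta n}\le1+m_0e^{-3\delta n}$, so $m_0\le2e^{2\delta n}$. By maximality, Hamming balls of radius $\varrho n$ around this subfamily cover all the sequences considered. Each codeword prefix has probability at most $e^{-nH(P)+o(n)}$. Since $H(P)>C$, small enough $\varrho$ and $\delta$ give

$$M\,\mathbb P[|\langle\phi_1|v\rangle|>e^{-\delta n}]\le e^{-\Omega(\gamma)}.$$

Therefore $M\,\mathbb E|\langle\phi_1|v\rangle|^{2q}\le e^{-\Omega(\gamma)}$, uniformly in $v$.

*3) Moments.* The matrix Rosenthal inequality [27, Cor. 7.4] implies that independent matrices $X_j\ge0$ and even $q\ge4$ satisfy

$$\Big(\mathbb E\Big\|\sum_jX_j\Big\|_q^q\Big)^{1/q}\le2\Big\|\sum_j\mathbb EX_j\Big\|_q+4q\Big(\sum_j\mathbb E\|X_j\|_q^q\Big)^{1/q}. \tag{16}$$

We use the standard decoupling argument. The matrix $H$ is four times the average, over subsets of $[M]$, of the block of $\Phi^\dagger\Phi$ whose rows lie in the subset and whose columns lie outside it. Hence

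$$\mathbb E\|H\|_{2q}^{2q}\le4^{2q}\,\mathbb E\|\Phi^\dagger\Phi'\|_{2q}^{2q},$$

where $\Phi'$ is an independent copy of $\Phi$. Put $y_j=\Phi^\dagger\phi'_j$. Apply (16) to $X_j=y_jy_j^\dagger$ conditionally on $\Phi$, and then apply Minkowski's inequality:

$$\big(\mathbb E\|\Phi^\dagger\Phi'\|_{2q}^{2q}\big)^{1/q}\le2M\big(\mathbb E\|\Phi^\dagger\Sigma\Phi\|_q^q\big)^{1/q}+4qM^{1/q}\big(\mathbb E\|y_1\|^{2q}\big)^{1/q}.$$

Applying (16) to $X_m=\Sigma^{1/2}|\phi_m\rangle\langle\phi_m|\Sigma^{1/2}$ and using step 1 gives

$$\big(\mathbb E\|\Phi^\dagger\Sigma\Phi\|_q^q\big)^{1/q}\le(2+4q)M^{1/q}\nu.$$

Applying (16) to the scalars $|\langle\phi_m|\phi_1'\rangle|^2$ conditionally on $\phi_1'$, and using steps 1 and 2, gives

$$\big(\mathbb E\|y_1\|^{2q}\big)^{1/q}\le2M\nu+4qe^{-\Omega(\gamma)/q}.$$

The left side of (15) is therefore $O(qM\nu)=O(\eta_n^2/\log\gamma)$. This proves (15) for large $\gamma$. ∎

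### D.III. The Receiver

Let $\Gamma_n$ be the Gram matrix of the $n$th letters of the codewords, and let $\circ$ denote the entrywise product. Put $\tilde G_{n_--1}=G_{n_--1}$, $u_{n_--1}=0$, and

$$\tilde G_n=\tilde G_{n-1}\circ\Gamma_n+E_n.$$

By the Schur product theorem, $\tilde G_n\ge G_n+E_n\ge\operatorname{diag}(u_n)$. Choose vectors $r_m^n$ with Gram matrix $\tilde G_n-\operatorname{diag}(u_n)$, starting from the codeword states at time $n_--1$. Choose vectors $e_m^n$ with Gram matrix $E_n$. The two families

$$\big(r_m^{n-1}\otimes\psi_{x_n(m)}\big)\oplus e_m^n\qquad\text{and}\qquad r_m^n\oplus\sqrt{u_n(m)-u_{n-1}(m)}\,|m\rangle$$

both have Gram matrix $\tilde G_n-\operatorname{diag}(u_{n-1})$. After enlarging the memory if necessary, an isometry maps the first family to the second.

At time $n$, the receiver applies this isometry to its memory and the new output, with zero in the auxiliary summand. It then measures whether the result lies in the memory summand, in which case it continues, or equals some $|m\rangle$, in which case it outputs $m$. If it has not stopped by $n_+$, it declares an error.

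The actual vector differs from the ideal one only through the omitted terms $e_m^n$. The difference thus has norm at most $\xi_m=\sum_n\|e_m^n\|$ at every step. By Lemma 4 and Cauchy–Schwarz, the average of $\xi_m^2$ over messages and codebooks is $O(\gamma^{-18})$.

At each time, a wrong message is output with probability at most $\xi_m^2$. Since $\|r^n_m\|^2\le1-u_n(m)+\xi_m^2$, the receiver continues past time $n$ with probability at most $1-u_n(m)+2\xi_m+4\xi_m^2$.

The error probability is therefore $O(1/\gamma)$. By (2), (14), and $\sum_n\eta_n=O(1)$, we have $\mathbb E[\tau]\le\gamma/C+O(1)$. The stop-at-time-zero procedure of Appendix B.V completes the proof. ∎

## Appendix E: Proof of Theorem 6

Write $D=D(\rho\|\sigma)$.

### E.I. Achievability Proof

Put $n^*=\gamma/D$ and $\gamma_n=\gamma+|n-n^*|/\sqrt\gamma$. For each $a^j$, let $\phi_{a^j}$ be the projection of $|a^j\rangle$ onto the vectors $|b^j\rangle$ with $\imath_j\ge\gamma_j$. Let $T_n$ project onto the span of all vectors

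$$\phi_{a^j}\otimes|b_{j+1},\dots,b_n\rangle,\qquad 1\le j\le n.$$

These projectors are nested. The test measures them in order and accepts at the first positive outcome. Since $\phi_{a^n}$ lies in the range of $T_n$,

$$\mathbb P_\rho[\tau>n]\le\sum_{a^n}\lambda(a^n)\,\big\||a^n\rangle-\phi_{a^n}\big\|^2=\mathbb P[\imath_n<\gamma_n].$$

Give each spanning vector the cost $e^{-\gamma_j}\lambda(a^j)s_{b_{j+1}}\cdots s_{b_n}$. The vector lies in the spectral subspace where $\sigma^{\otimes n}$ is at most its cost. As in [23], apply Gram–Schmidt in order of increasing cost, which preserves this property. Then

$$\operatorname{Tr}[\sigma^{\otimes n}T_n]\le\sum_je^{-\gamma_j}=O(\sqrt\gamma\,e^{-\gamma}).$$

Let $\tau_0$ be the first time that $\imath_n\ge\gamma$. Wald's identities give $\mathbb E[\tau_0]\le\gamma/D+O(1)$ and $\mathbb E|\tau_0-n^*|=O(\sqrt\gamma)$. If $\imath_{\tau_0+i}<\gamma_{\tau_0+i}$, then

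$$\imath_{\tau_0+i}-\imath_{\tau_0}-\frac{i}{\sqrt\gamma}<\frac{|\tau_0-n^*|}{\sqrt\gamma}.$$

By (2), the expected number of such $i\ge0$ is $O(1)$. Hence $\mathbb E_\rho[\tau]\le\gamma/D+O(1)$, and the test accepts almost surely under $\rho$. Reject at time zero with probability $\epsilon$, and take $\gamma=\frac{ND}{1-\epsilon}-O(1)$.

### E.II. Converse Proof

Let a feasible test accept with probability $\beta$ under $\sigma$. We may assume $\beta\le e^{-ND/2}$. Choose $\zeta>1$ with $\rho\le\zeta\sigma$, and put $n_0=\lfloor\log(1/\beta)/(2\log\zeta)\rfloor=\Omega(N)$. Under $\rho$, acceptance before time $n_0$ has probability at most $\zeta^{n_0}\beta\le\sqrt\beta$.

Apply Lemma 3 to the remaining accepting outcomes, with $r=n_0$ and $w=\sqrt N/\beta$. This gives

$$(1-\epsilon-\sqrt\beta)\log(\sqrt N/\beta)\le ND+O(1),$$

which is the claimed bound. ∎
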